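\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tm}{T_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title[Cubic NLS with gain]{Finite-time blowup of all nonzero solutions to cubic Schr\"odinger equations with nonlocal gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Fujita theorem for long-range cubic Schr\"odinger equations with an amplifying nonlocal nonlinearity: every nonzero $L^2$ solution blows up in finite time. This covers the one-dimensional cubic equation with an arbitrarily narrow response kernel, and Hartree equations up to and including the Coulomb case. We also find the exact lifespan constant for small data. For the purely local cubic equation we prove the weaker statement that every nonzero solution is unbounded.
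\end{abstract}

\maketitle

\section{Introduction}

This paper concerns cubic nonlinear Schr\"odinger equations (NLS) in which the nonlinearity amplifies the solution:
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\tfrac12\Delta)u=\lambda\,(K*|u|^2)\,u,\\
u(0)=u_0\in L^2(\R^d),
\end{cases}
\end{equation}
where $K\geq0$ and $\Im\lambda>0$. Our main result, Theorem~\ref{thm:main}, says that for several classes of long-range nonlinearities, zero is the only solution that exists for all positive times.

The best-known equation of this type has $d=1$ and $K=\delta_0$:
\begin{equation}\label{local}
(i\partial_t+\tfrac12\partial_{xx})u=\lambda|u|^2u.
\end{equation}
For real $\lambda$, small data in $\Sigma=\{f\in H^1: xf\in L^2\}$ give global solutions with modified scattering. The same holds for the Hartree equation with $K=|x|^{-1}$ and $d\geq2$; see \cite{HN,KP}. Murphy and Pusateri \cite{MP} proved that for any cubic polynomial nonlinearity in $u,\bar u$ on the line, data of size $\eps$ in $\Sigma$ give solutions up to time $\exp(c\eps^{-2})$. For \eqref{local} with $\lambda=i$, they showed that suitable small solutions later leave the perturbative regime. Lower bounds for the lifespan with explicit constants, in related problems, appear in \cite{SS,SSY}.

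The question behind these results is whether the Fujita phenomenon occurs. For the heat equation $u_t=\Delta u+u^{1+\alpha}$ with $0<\alpha\leq 2/d$, every positive solution blows up in finite time \cite{Fujita,Hayakawa}, and $\alpha\leq2/d$ is exactly the long-range regime for NLS. For the nonlinearity $i|u|^\alpha u$ with $\alpha<2/d$, Cazenave, Correia, Dickstein, and Weissler \cite{CCDW} showed that every nonzero $H^1$ solution blows up in finite \emph{or infinite} time. Particular solutions that blow up in finite time were constructed in \cite{CMZ,KM}, and Kita \cite{Kita} obtained such solutions with small data. For non-oscillating nonlinearities such as $|u|^{1+\alpha}$, one can prove blowup by integrating the equation against a test function \cite{IW,MS}, but this device is not available under gauge invariance. We know of no published result giving finite-time blowup of all nonzero solutions for a gauge- and translation-invariant NLS on $\R^d$ with a decaying kernel or a power nonlinearity.

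We work under one of the following hypotheses, always with $\Im\lambda>0$.
\begin{itemize}
\item[(A)] $d=1$, $K>0$, $\int K=1$, and $\log K$ is Lipschitz. In this case we set $\gamma=1$.
\item[(B)] $d\geq1$, $K$ is bounded, $\log K$ is Lipschitz, and $K(x)\gtrsim\jb{x}^{-\gamma}$ with $0<\gamma\leq1$.
\item[(C)] $K=|x|^{-\gamma}$ with $0<\gamma\leq\min\{1,d/2\}$, and either $\Re\lambda=0$ or $\gamma|\lambda|<(d-\gamma)\Im\lambda$.
\end{itemize}
The basic example for (A) is $K=\frac1{2h}e^{-|x|/h}$, with $h>0$ as small as one likes. This equation has the same asymptotic ODE as \eqref{local}. Case (C) contains the three-dimensional Schr\"odinger--Poisson equation with $|\Re\lambda|<\sqrt3\Im\lambda$.

We write $H=-\Delta+|x|^2$ and
\[
\Lambda(t)=\int_0^t\jb{s}^{-\gamma}\,ds.
\]
Thus $\Lambda(t)\to\infty$ as $t\to\infty$, and $\Lambda(t)=\log t+O(1)$ if $\gamma=1$.

\begin{theorem}[Blowup of all solutions]\label{thm:main}
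Assume \emph{(A)}, \emph{(B)}, or \emph{(C)}. For every nonzero $u_0\in L^2(\R^d)$, the solution to \eqref{nls} has a finite maximal time of existence $\Tm$, and $\|u(t)\|_{L^2}\to\infty$ as $t\to\Tm$. Furthermore,
\begin{equation}\label{universal}
\Lambda(\Tm)\,\|H^{-s/2}u_0\|_{L^2}^2\leq C,
\end{equation}
where $s=1$ in cases \emph{(A)} and \emph{(B)}, $s=\gamma/2$ in case \emph{(C)}, and $C$ depends only on $d$, $K$, $\gamma$, and $\lambda$.
\end{theorem}

\begin{remarks}\text{ }
\begin{itemize}
\item No assumption is made on the size, regularity, decay, or phase of the data.
\item The exponent $\gamma=1$ is sharp. If $K=|x|^{-\gamma}$ with $d\geq2$ and $1<\gamma<2$, then small data in $\Sigma$ give global solutions (see Section~\ref{sec:life}).
\item Suppose instead that $\bar\lambda$ satisfies the hypotheses, so that the equation is dissipative. Applying \eqref{universal} to $\bar u(t-\cdot)$ gives $\|H^{-s/2}u(t)\|_{L^2}^2\leq C/\Lambda(t)$. This decay estimate is uniform over all initial data.
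\end{itemize}
\end{remarks}

The same method determines the lifespan of small solutions to leading order. Let $K_\infty=\delta_0$ in case (A) and $K_\infty=K$ in case (C). Given a nonzero $\varphi\in\Sigma$, let $\tau_*$ be the maximal time of existence in $\Sigma$ for the asymptotic equation
\begin{equation}\label{ode}
i\partial_\tau g=\lambda\,(K_\infty*|g|^2)\,g,\qquad g(0)=\wh\varphi.
\end{equation}

\begin{theorem}[Exact lifespan]\label{thm:life}
Assume \emph{(A)} or \emph{(C)}, and let $\varphi\in\Sigma$ be nonzero. In case \emph{(A)}, assume also that $\wh\varphi$ is Lipschitz. Let $T_\eps$ be the maximal time of existence for \eqref{nls} with $u_0=\eps\varphi$. Then $0<\tau_*<\infty$ and
\[
\lim_{\eps\to0}\eps^2\Lambda(T_\eps)=\tau_*.
\]
In case \emph{(A)} this reads $\eps^2\log T_\eps\to\bigl(2\Im\lambda\,\|\wh\varphi\|_{L^\infty}^2\bigr)^{-1}$.
\end{theorem}

The constant we obtain in \eqref{universal} degenerates as $K\to\delta_0$, and \emph{we do not prove finite-time blowup of all solutions to the local equation} \eqref{local}. For that equation we prove the following Liouville theorem.

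\begin{theorem}[Norm growth for the local equation]\label{thm:local}
Let $\Im\lambda>0$. If $u\in C([0,\infty);L^2_{\mathrm{loc}}(\R))$ solves \eqref{local} and is bounded on $[0,\infty)\times\R$, then $u\equiv0$. Consequently, every nonzero $H^1$ solution satisfies
\[
\sup_{0\leq t<\Tm}\|u(t)\|_{L^\infty}=\infty.
\]
\end{theorem}

This extends the conclusion of \cite{CCDW} to the critical power in one dimension. It also complements \cite[Theorem~1.2]{MP}, where for certain small data $\|\wh u\|_{L^\infty}$ is shown to reach a fixed small size unless the solution blows up first.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
We use the following local theory.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
Let $K\in L^\infty$, or let $K=|x|^{-\gamma}$ with $0<\gamma<\min\{2,d\}$. For $u_0\in L^2$, equation \eqref{nls} has a maximal solution $u\in C([0,\Tm);L^2)$, unique in the usual Strichartz class. If $\Tm<\infty$, then $\|u(t)\|_{L^2}\to\infty$ as $t\to\Tm$. If $T<\Tm$ and $u_0^n\to u_0$ in $L^2$, then the corresponding solutions exist on $[0,T]$ for large $n$ and converge to $u$ in $C([0,T];L^2)$. Membership in $\Sigma$ or in the Schwartz class persists up to $\Tm$.
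\end{theorem}

This is the standard $L^2$-subcritical theory \cite{Caz}, whose proof does not use that $\lambda$ is real. Persistence holds because $\nabla$ and $J(t)=x+it\nabla$ obey the Leibniz rule on the nonlinearity.

The mass of a solution increases, at the rate $2\Im\lambda\int(K*|u|^2)|u|^2$. If the solution stayed in a region $|x|\lesssim t$, this would give a Riccati inequality and hence blowup. The difficulty is that no conservation law prevents the mass from moving to higher and higher frequencies and escaping. We do not try to rule out such a cascade. Instead, we follow a norm of negative order, which is concentrated on the slow part of the solution, and show that the fast part cannot decrease it.

In cases (A) and (B), let $L$ be the Lipschitz constant of $\log K$, and set
\begin{equation}\label{def:A}
\A(t)=N^2-\Delta+\jb{t}^{-2}|J(t)|^2,\qquad N=2(L+1)\frac{|\lambda|}{\Im\lambda}.
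\end{equation}
We write $(f,g)=\int f\bar g\,dx$. The proof rests on two fixed-time inequalities.

\begin{proposition}\label{prop:regular}
Assume \emph{(A)} or \emph{(B)}. For every Schwartz function $u$ and every $t\geq0$,
\[
\Im\bigl[\lambda\bigl((K*|u|^2)u,\A(t)^{-1}u\bigr)\bigr]\gtrsim\jb{t}^{-\gamma}\,\bigl(\A(t)^{-1}u,u\bigr)^2.
\]
\end{proposition}

\begin{proposition}\label{prop:riesz}
Assume \emph{(C)}. For every $v\in\Sigma$,
\[
\Im\bigl[\lambda\bigl((|x|^{-\gamma}*|v|^2)v,H^{-\gamma/2}v\bigr)\bigr]\gtrsim\bigl(H^{-\gamma/2}v,v\bigr)^2.
\]
\end{proposition}

Proposition~\ref{prop:regular} follows from a weighted energy estimate. For Proposition~\ref{prop:riesz} we use the extension method of \cite{CS,ST} and the superharmonicity of $|x|^{-\gamma}$ in the extended space. The sign obtained in this way is a harmonic oscillator version of the positivity of $|x|^a|\nabla|^b+|\nabla|^b|x|^a$, due to Lieb \cite{Lieb} and Chen--Siedentop \cite{ChS}. The quadratic lower bound requires a further argument. It expresses the fact that each dyadic scale in phase space amplifies all smaller scales.

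\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $u_0$ is Schwartz, and let $f(t)=e^{-it\Delta/2}u(t)$.

In cases (A) and (B), since $J(t)=e^{it\Delta/2}xe^{-it\Delta/2}$, we may define
\begin{equation}\label{def:F1}
F(t)=\bigl(\A(t)^{-1}u,u\bigr)=\bigl((N^2-\Delta+\jb{t}^{-2}|x|^2)^{-1}f,f\bigr).
\end{equation}
The inverse operator on the right increases with $t$. Therefore
\[
F'(t)\geq2\Im\bigl[\lambda\bigl((K*|u|^2)u,\A(t)^{-1}u\bigr)\bigr].
\]
In case (C), let $v$ be the lens transform of $u$ (see Section~\ref{sec:lens}), and define
\begin{equation}\label{def:F2}
F(t)=(H^{-\gamma/2}v,v)=(H^{-\gamma/2}f,f).
\end{equation}
By \eqref{lens-eq},
\[
F'(t)=2\jb{t}^{-\gamma}\Im\bigl[\lambda\bigl((|x|^{-\gamma}*|v|^2)v,H^{-\gamma/2}v\bigr)\bigr].
\]

In all cases, the two propositions give
\begin{equation}\label{riccati}
F'(t)\geq c\jb{t}^{-\gamma}F(t)^2.
\end{equation}
Integrating $(1/F)'$, we obtain
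\begin{equation}\label{restart}
F(t_1)\,\bigl[\Lambda(t_2)-\Lambda(t_1)\bigr]\leq c^{-1}\quad\text{for}\quad0\leq t_1\leq t_2<\Tm.
\end{equation}
By Theorem~\ref{thm:lwp}, this extends to all $u_0\in L^2$. Since $H\geq1$, we have $F(0)\gtrsim\|H^{-s/2}u_0\|_{L^2}^2$. Taking $t_1=0$ and $t_2\to\Tm$ gives \eqref{universal}. As $\Lambda(\infty)=\infty$, it follows that $\Tm<\infty$ whenever $u_0\neq0$.
\end{proof}

Section~\ref{sec:notation} collects notation and two elementary lemmas. Propositions~\ref{prop:regular} and~\ref{prop:riesz} are proved in Sections~\ref{sec:regular} and~\ref{sec:riesz}. Theorems~\ref{thm:life} and~\ref{thm:local} are proved in Sections~\ref{sec:life} and~\ref{sec:local}.

\section{Notation and useful lemmas}\label{sec:notation}

Implicit constants may depend on $d$, $K$, $\gamma$, and $\lambda$. We write $\jb{x}=(1+|x|^2)^{1/2}$, and $\mathcal Ff=\wh f$ is the unitary Fourier transform. We give $\Sigma$ the norm $\|H^{1/2}f\|_{L^2}$.

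\subsection{The lens transform}\label{sec:lens}
Define $v$ by
\[
u(t,x)=\jb{t}^{-\frac d2}e^{\frac{it|x|^2}{2\jb{t}^2}}\,v\bigl(t,\tfrac{x}{\jb{t}}\bigr).
\]
A direct computation (see, for example, \cite{Tao}) shows that \eqref{nls} becomes
\begin{equation}\label{lens-eq}
i\partial_tv=\tfrac12\jb{t}^{-2}Hv+\lambda\jb{t}^{-\gamma}(K_t*|v|^2)v,\qquad K_t(x)=\jb{t}^\gamma K(\jb{t}x).
\end{equation}
Moreover, with $f=e^{-it\Delta/2}u$,
\begin{equation}\label{def:S}
v(t)=e^{-\frac i2(\arctan t)H}f(t)=S(t)\wh f(t),\qquad S(t):=e^{-\frac i2(\arctan t)H}\mathcal F^{-1}.
\end{equation}
The operators $S(t)$ are unitary on $\Sigma$. Since $e^{-i\pi H/4}=e^{-i\pi d/4}\mathcal F$, they converge strongly on $\Sigma$ to $e^{-i\pi d/4}I$ as $t\to\infty$. Note that $K_t$ is an approximate identity in case (A), while $K_t=K$ if $K=|x|^{-\gamma}$.

\subsection{Useful estimates}

\begin{lemma}[Trilinear estimates]\label{lem:tri}
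Assume \emph{(A)}, or let $K=|x|^{-\gamma}$ with $0<\gamma<\min\{2,d\}$. Uniformly in $t\in[0,\infty]$,
\begin{equation}\label{tri}
\|(K_t*(f_1\bar f_2))f_3\|_\Sigma\lesssim\|f_1\|_\Sigma\|f_2\|_\Sigma\|f_3\|_\Sigma.
\end{equation}
Furthermore,
\begin{equation}\label{tame}
\|(K_\infty*|g|^2)g\|_\Sigma\lesssim\|K_\infty*|g|^2\|_{L^\infty}\|g\|_\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Set $[f]^2=\|K_t*|f|^2\|_{L^\infty}+\|K_t(-\,\cdot)*|f|^2\|_{L^\infty}$. The Sobolev or Hardy inequality gives $[f]\lesssim\|f\|_{H^1}$. By Cauchy--Schwarz,
\[
|K_t*(f_1\bar f_2)|^2\leq(K_t*|f_1|^2)(K_t*|f_2|^2).
\]
Hence, by Fubini, the $L^2$ norm of $(K_t*(f_1\bar f_2))f_3$ is at most the $L^2$ norm of any one factor times the $[\,\cdot\,]$ norms of the other two. We place the factor carrying $\nabla$ or $x$ in $L^2$.
\end{proof}

\begin{lemma}[Trace estimate]\label{lem:trace}
For $0<\gamma\leq1$ and $m>0$,
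\[
m^\gamma|\Phi(0)|^2\lesssim\int_0^\infty\bigl(|\Phi'(y)|^2+m^2|\Phi(y)|^2\bigr)y^{1-\gamma}\,dy.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|\Phi(0)|^2\leq2|\Phi(y)|^2+\frac2\gamma y^\gamma\int_0^\infty|\Phi'(z)|^2z^{1-\gamma}\,dz$. Now average over $y\in[1/m,2/m]$.
\end{proof}

We will also use the following consequence of symmetry. If $\nu$ is a finite positive measure and $p$ is a real measurable function, then
\begin{equation}\label{pairs}
\int\nu\bigl(\{p\geq p(X)\}\bigr)\,d\nu(X)\geq\tfrac12\Bigl(\int d\nu\Bigr)^2.
\end{equation}

\section{Proof of Proposition~\ref{prop:regular}}\label{sec:regular}

Let $V=K*|u|^2$ and $w=\A(t)^{-1}u$. The function $w$ is Schwartz. Set
\[
e=N^2|w|^2+|\nabla w|^2+\jb{t}^{-2}|Jw|^2,\qquad q=1+\jb{t}^{-2}|x|^2.
\]
Then $F:=(\A(t)^{-1}u,u)=\int e\,dx$. Since $|x||w|\leq|Jw|+t|\nabla w|$, we have
\begin{equation}\label{qw}
q|w|^2\leq2e.
\end{equation}
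Note also that $|\nabla q|\leq q$.

\subsection{A weighted estimate}
Let $W>0$ be bounded and Lipschitz. We write $(Wu,w)=(\A(t)w,Ww)$ and integrate by parts. Since $[\nabla,W]=\nabla W$ and $[J,W]=it\nabla W$, we find
\begin{equation}\label{weighted}
\Bigl|(Wu,w)-\int We\,dx\Bigr|\leq\int|\nabla W||w|\bigl(|\nabla w|+\jb{t}^{-1}|Jw|\bigr)\,dx\leq\frac1N\int|\nabla W|\,e\,dx.
\end{equation}

We use this in two ways. First, $|\nabla K|\leq LK$ implies $|\nabla V|\leq LV$. Taking $W=V$ and recalling the choice of $N$ in \eqref{def:A}, we get
\begin{equation}\label{sign1}
\Im[\lambda(Vu,w)]\geq\tfrac12\Im\lambda\int Ve\,dx.
\end{equation}

Second, suppose that $|\nabla W|\leq(L+1)W$. Since $N\geq2(L+1)$, \eqref{weighted} and \eqref{qw} give
\[
\tfrac12\int We\,dx\leq\int W|u||w|\,dx\leq\Bigl(\int\frac Wq|u|^2\,dx\Bigr)^{\frac12}\Bigl(2\int We\,dx\Bigr)^{\frac12}.
\]
Therefore
\begin{equation}\label{compare}
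\int We\,dx\leq8\int\frac Wq|u|^2\,dx.
\end{equation}
By \eqref{sign1}, it remains to show that $\int Ve\,dx\gtrsim\jb{t}^{-\gamma}F^2$.

\subsection{Case (A)}
We have $K(x)\geq K(0)e^{-L|x|}$. Applying \eqref{compare} with $W(x)=q(x)e^{-L|x-x_0|}$ gives
\[
V(x_0)\gtrsim\int e^{-L|x-x_0|}q(x)\,e(x)\,dx.
\]
For $k\in\mathbb Z$, let $e_k=\int_k^{k+1}e\,dx$. Then $V\gtrsim q(k)e_k$ on $[k,k+1]$. By Cauchy--Schwarz,
\[
\int Ve\,dx\gtrsim\sum_kq(k)e_k^2\geq\Bigl(\sum_k\frac1{q(k)}\Bigr)^{-1}F^2\gtrsim\jb{t}^{-1}F^2.
\]

\subsection{Case (B)}
Fix $x_0$ and let $q_0=q(x_0)$. Since $\jb{x_0-x}\lesssim\jb{t}(q(x)+q_0)^{1/2}$ and $\gamma\leq2$, we have
\[
V(x_0)\gtrsim\jb{t}^{-\gamma}\int\frac{|u|^2}{q+q_0}\,dx.
\]
Applying \eqref{compare} with $W=q/(q+q_0)$ gives
\[
V(x_0)\gtrsim\jb{t}^{-\gamma}\int_{\{q\geq q_0\}}e\,dx.
\]
We integrate this against $e(x_0)\,dx_0$ and use \eqref{pairs}. This completes the proof.\qed

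\section{Proof of Proposition~\ref{prop:riesz}}\label{sec:riesz}

By Lemma~\ref{lem:tri}, both sides of the inequality are continuous on $\Sigma$. We may therefore assume that $v$ is a finite linear combination of Hermite functions.

\subsection{The extension}
Let $\psi(r)$ be $r^{\gamma/2}$ times the Macdonald function of order $\gamma/2$, normalized so that $\psi(0)=1$. For $\gamma=1$ this is $e^{-r}$. Both $\psi$ and $\psi'$ decay exponentially at infinity, and
\[
(r^{1-\gamma}\psi')'=r^{1-\gamma}\psi,\qquad-\lim_{r\to0}r^{1-\gamma}\psi'(r)=c_\gamma>0.
\]
For $X=(x,y)\in\R^d\times(0,\infty)$, define
\[
U(X)=\bigl[\psi(yH^{1/2})H^{-\gamma/2}v\bigr](x),\qquad d\mu=c_\gamma^{-1}y^{1-\gamma}\,dx\,dy.
\]
Expanding $v$ in Hermite functions, we see that
\begin{equation}\label{extension}
\partial_y(y^{1-\gamma}\partial_yU)=y^{1-\gamma}HU,\qquad U|_{y=0}=H^{-\gamma/2}v,\qquad-y^{1-\gamma}\partial_yU|_{y=0}=c_\gamma v.
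\end{equation}
The functions $U$, $\nabla_xU$, and $y^{1-\gamma}\partial_yU$ are bounded and decay exponentially.

In this section $\nabla=\nabla_{x,y}$, and we set $e=|\nabla U|^2+|x|^2|U|^2$. Let $W$ be a bounded real Lipschitz function on the closed half-space. Multiplying \eqref{extension} by $W\bar U$ and integrating by parts yields
\begin{equation}\label{green}
\bigl(W(\cdot,0)v,H^{-\gamma/2}v\bigr)=\int We\,d\mu+\int\bar U\,\nabla W\cdot\nabla U\,d\mu.
\end{equation}
In particular, taking $W=1$,
\begin{equation}\label{total}
(H^{-\gamma/2}v,v)=\int e\,d\mu.
\end{equation}

\subsection{A single pole}

\begin{lemma}\label{lem:pole}
Let $x_0\in\R^d$ and $r=|X-(x_0,0)|$. Then
\[
\Im\bigl[\lambda\bigl(|x-x_0|^{-\gamma}v,H^{-\gamma/2}v\bigr)\bigr]\gtrsim\int r^{-\gamma}e\,d\mu.
\]
\end{lemma}

\begin{proof}
Near $r=0$ we have $|\nabla U|\lesssim_v y^{\gamma-1}$. Since $0<\gamma<d$, both $r^{-\gamma}e$ and $r^{-\gamma-1}|U||\nabla U|$ are $\mu$-integrable. We may therefore apply \eqref{green} with $W=\min\{r^{-\gamma},M\}$ and let $M\to\infty$.

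In polar coordinates about $(x_0,0)$ we have $d\mu=r^{d+1-\gamma}\,dr\,d\omega$, where $d\omega$ is a finite measure on the half-sphere. With $\beta=d-2\gamma\geq0$, we obtain
\[
\bigl(|x-x_0|^{-\gamma}v,H^{-\gamma/2}v\bigr)=A+B,
\]
where
\[
A=\int r^{-\gamma}e\,d\mu\geq\iint|\partial_rU|^2r^{\beta+1}\,dr\,d\omega,\qquad B=-\gamma\iint\bar U\,\partial_rU\,r^\beta\,dr\,d\omega.
\]
Integration by parts in $r$ gives
\[
\Re B=\frac{\gamma\beta}2\iint|U|^2r^{\beta-1}\,dr\,d\omega\quad\text{if }\beta>0,\qquad\Re B=\frac\gamma2|U(x_0,0)|^2\int d\omega\quad\text{if }\beta=0.
\]
Thus $P:=A+\Re B\geq A$. Since $\Im[\lambda(A+B)]=P\Im\lambda+\Re\lambda\Im B$, the lemma follows when $\Re\lambda=0$.

Otherwise $\gamma|\lambda|<(d-\gamma)\Im\lambda$, which is equivalent to
\begin{equation}\label{sector}
\gamma|\Re\lambda|<\sqrt{\beta d}\,\Im\lambda.
\end{equation}
In particular, $\beta>0$. Cauchy--Schwarz gives $|B|^2\leq\frac{2\gamma}\beta A\Re B$. Substituting $A=P-\Re B$, we find
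\[
(\Im B)^2\leq\frac{2\gamma}\beta P\Re B-\frac d\beta(\Re B)^2\leq\frac{\gamma^2}{\beta d}P^2.
\]
By \eqref{sector}, it follows that $\Im[\lambda(A+B)]\gtrsim P\geq A$.
\end{proof}

\subsection{The energy at large distances}

\begin{lemma}\label{lem:tail}
For every $R>0$,
\[
\int_{|X|\geq R}e\,d\mu\lesssim\int\frac{|v(x)|^2}{(R+|x|)^\gamma}\,dx.
\]
\end{lemma}

\begin{proof}
Let $\chi(X)=\min\{1,\exp(\frac12(|X|-R))\}$ and $\chi_0=\chi(\cdot,0)$, and set
\[
Q=\int\bigl(|\nabla(\chi U)|^2+|x|^2|\chi U|^2\bigr)\,d\mu\geq\int_{|X|\geq R}e\,d\mu.
\]
Using $H\geq1$ for each fixed $y$, we have $\int|\chi U|^2\,d\mu\leq Q$. Also, $|\nabla\chi|\leq\frac12\chi$. The real part of \eqref{green} with $W=\chi^2$ therefore gives
\[
Q=\Re\bigl(\chi_0v,\chi_0U(\cdot,0)\bigr)+\int|\nabla\chi|^2|U|^2\,d\mu\leq\bigl|\bigl(\chi_0v,\chi_0U(\cdot,0)\bigr)\bigr|+\tfrac14Q.
\]
Lemma~\ref{lem:trace}, applied for each $x$ with $m=\jb{x}$, shows that
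\[
\|\jb{x}^{\gamma/2}\chi_0U(\cdot,0)\|_{L^2}^2\lesssim Q.
\]
By Cauchy--Schwarz, $Q\lesssim\int\chi_0^2\jb{x}^{-\gamma}|v|^2\,dx$.

Finally, $\chi_0^2\jb{x}^{-\gamma}\lesssim(R+|x|)^{-\gamma}$. This is clear for $|x|\geq R/2$, while for $|x|\leq R/2$ we have $\chi_0^2\leq\exp(-R/2)\lesssim R^{-\gamma}$.
\end{proof}

\subsection{Conclusion}
We integrate the estimate of Lemma~\ref{lem:pole} against $|v(x_0)|^2\,dx_0$ and use $r\leq|X|+|x_0|$. We then apply Lemma~\ref{lem:tail} with $R=|X|$. This gives
\begin{align*}
\Im\bigl[\lambda\bigl((|x|^{-\gamma}*|v|^2)v,H^{-\gamma/2}v\bigr)\bigr]
&\gtrsim\int\Bigl(\int\frac{|v(x_0)|^2}{(|X|+|x_0|)^\gamma}\,dx_0\Bigr)e(X)\,d\mu(X)\\
&\gtrsim\int\Bigl(\int_{|X'|\geq|X|}e(X')\,d\mu(X')\Bigr)e(X)\,d\mu(X).
\end{align*}
By \eqref{pairs} and \eqref{total}, the last integral is at least $\frac12(H^{-\gamma/2}v,v)^2$. This completes the proof.\qed

\section{The lifespan of small solutions}\label{sec:life}

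In this section we prove Theorem~\ref{thm:life}. We follow the asymptotic equation until shortly before $\tau_*$, and then use \eqref{riccati} to bound the remaining time.

\subsection{The asymptotic equation}
By \eqref{tri}, \eqref{ode} is an ODE in $\Sigma$ with a locally Lipschitz vector field, so $\tau_*>0$. The function $a=|g|^2$ satisfies
\[
\partial_\tau a=2\Im\lambda\,(K_\infty*a)\,a,
\]
and hence increases with $\tau$. By \eqref{tame} and Gronwall's inequality, $g$ can be continued as long as $K_\infty*a$ stays bounded.

In case (A), we have $a=|\wh\varphi|^2/(1-2\tau\Im\lambda\,|\wh\varphi|^2)$, so $\tau_*=(2\Im\lambda\,\|\wh\varphi\|_{L^\infty}^2)^{-1}$. Let $\xi_*$ be a maximum point of $|\wh\varphi|$. As $\wh\varphi$ is Lipschitz, the denominator at $\tau=\tau_*$ is $O(|\xi-\xi_*|)$. Monotone convergence gives
\begin{equation}\label{divA}
\int\frac{a(\tau,\xi)}{N^2+\xi^2}\,d\xi\to\infty\quad\text{as}\quad\tau\to\tau_*.
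\end{equation}

In case (C), the integral $m$ of $a$ over a large fixed ball is positive and satisfies $m'\geq cm^2$ for some $c>0$. Thus $\tau_*<\infty$, and
\begin{equation}\label{divC}
\sup_{\xi_0}\int\frac{a(\tau,\xi)}{|\xi-\xi_0|^\gamma}\,d\xi\to\infty\quad\text{as}\quad\tau\to\tau_*.
\end{equation}

\subsection{The lower bound}
Let $u$ be the solution with data $\eps\varphi$, and set
\[
g_\eps(\tau)=\eps^{-1}\wh f(t),\qquad\tau=\eps^2\Lambda(t).
\]
By \eqref{lens-eq} and \eqref{def:S},
\begin{equation}\label{slow}
i\partial_\tau g_\eps=\lambda S(t)^{-1}\bigl[(K_t*|S(t)g_\eps|^2)\,S(t)g_\eps\bigr],\qquad g_\eps(0)=\wh\varphi.
\end{equation}
By \eqref{tri}, these vector fields are bounded and Lipschitz on bounded subsets of $\Sigma$, uniformly in $\tau$ and $\eps$. For fixed $\tau>0$ we have $t\to\infty$ as $\eps\to0$, so they converge pointwise on $\Sigma$ to the vector field in \eqref{ode}.

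Fix $\tau_1\in(0,\tau_*)$. As long as $\tau\leq\tau_1$ and $\|g_\eps-g\|_\Sigma\leq1$, dominated convergence gives
\[
\|g_\eps(\tau)-g(\tau)\|_\Sigma\leq o(1)+C(\varphi,\tau_1)\int_0^\tau\|g_\eps-g\|_\Sigma\,d\tau'.
\]
By Gronwall's inequality, $g_\eps$ exists on $[0,\tau_1]$ for small $\eps$, and
\begin{equation}\label{converge}
g_\eps\to g\quad\text{in}\quad C([0,\tau_1];\Sigma).
\end{equation}
Since $\tau_1<\tau_*$ was arbitrary, $\liminf\eps^2\Lambda(T_\eps)\geq\tau_*$.

Equation \eqref{slow} also holds for $K=|x|^{-\gamma}$ with $d\geq2$ and $1<\gamma<2$. In that case $\tau\leq\eps^2\Lambda(\infty)\lesssim\eps^2$ for all $t$, so small solutions are global. This proves the second remark after Theorem~\ref{thm:main}.

\subsection{The upper bound}
Define $t_1$ by $\eps^2\Lambda(t_1)=\tau_1$, and let $h=\jb{t_1}^{-1}$. Then $h\to0$ as $\eps\to0$. Set $b(\xi)=N^2+\xi^2$ in case (A). In case (C), set $b(\xi)=|\xi-\xi_0|^2$ with $\xi_0\in\R^d$ arbitrary. With $s$ as in Theorem~\ref{thm:main}, we claim that
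\begin{equation}\label{remaining}
\bigl[\Lambda(T_\eps)-\Lambda(t_1)\bigr]\,\bigl((b-h^2\Delta_\xi)^{-s}\wh f(t_1),\wh f(t_1)\bigr)\leq C,
\end{equation}
where $C$ is independent of $\eps$, $\tau_1$, and $\xi_0$.

In case (A), this is \eqref{restart}. In case (C), we use two symmetries of the equation. Galilean boosts translate $\wh f$, and the scaling symmetry is
\[
u\mapsto h^{-\frac{d+2-\gamma}4}u(h^{-1}t,h^{-\frac12}x).
\]
For Schwartz solutions, applying \eqref{riccati} to the boosted and rescaled solution shows that
\[
F_h(t):=\bigl((b-h^2\Delta_\xi)^{-\gamma/2}\wh f(t),\wh f(t)\bigr)\quad\text{satisfies}\quad F_h'\geq c\,(h^{-2}+t^2)^{-\gamma/2}F_h^2.
\]
For $t\geq t_1$ we have $h^{-2}+t^2\leq2\jb{t}^2$. Thus \eqref{remaining} follows in the same way as \eqref{restart}.

As $h\to0$, the nonnegative operators $b-h^2\Delta$ converge to multiplication by $b$ on the Schwartz class, which is a common core. They therefore converge in the strong resolvent sense. We apply this to the bounded continuous functions $z\mapsto\min\{M,z^{-s}\}$, use \eqref{converge}, and let $M\to\infty$. This gives
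\[
\liminf_{\eps\to0}\eps^{-2}\bigl((b-h^2\Delta_\xi)^{-s}\wh f(t_1),\wh f(t_1)\bigr)\geq\int b^{-s}a(\tau_1)\,d\xi.
\]
By \eqref{remaining},
\[
\limsup_{\eps\to0}\eps^2\Lambda(T_\eps)\leq\tau_1+C\Bigl(\int b^{-s}a(\tau_1)\,d\xi\Bigr)^{-1}.
\]
In case (C) we optimize over $\xi_0$. Letting $\tau_1\to\tau_*$ and using \eqref{divA} or \eqref{divC} completes the proof of Theorem~\ref{thm:life}.\qed

\section{Norm growth for the local equation}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. The potential $|u|^2$ need not vary slowly, and the time derivative of the $H^{-1}$ norm has no sign. We show that it acquires one after explicit quartic corrections. The use of corrected densities together with an interaction Morawetz functional is in the spirit of Ifrim--Tataru \cite{IT}.

\subsection{Setup}
Suppose that $u$ is a bounded nonzero solution on $[0,\infty)\times\R$. After a time translation, $u(0)\neq0$. After a rescaling $u\mapsto cu(c^2t,cx)$, we have $|u|\leq\delta$, where $\delta=\delta(\lambda)\leq\frac1{16}$ is small. For $R\geq\delta^{-1}$, define
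\[
\eta(x)=\sech(x/R),\qquad w=\eta u,\qquad v_\pm=(1\pm\partial_x)^{-1}w.
\]
Then $|\eta'|+|\eta''|\lesssim R^{-1}\eta$ and $\eta(y)\leq e^{|x-y|/R}\eta(x)$. Since the kernels of $(1\pm\partial_x)^{-1}$ are bounded by $e^{-|x-y|}$,
\begin{equation}\label{small}
|w|+|v_\pm|+|\partial_xv_\pm|\lesssim\delta\eta.
\end{equation}

For $v=v_\pm$ we write
\[
n=|v|^2,\qquad j=\Im(\bar vv_x),\qquad p=|v_x|^2,
\]
omitting the sign when no confusion can arise. Note that $j^2+\frac14n_x^2=np$. Let
\[
k(x)=e^{-3|x|/4},\qquad\ell(x)=\tfrac14e^{-|x|/2},\qquad w^*=|w|+k*|w|.
\]
Then $\int\ell=1$, $k+k*\ell\lesssim\ell$, and $|v|+|v_x|\lesssim w^*$. Define
\[
F=\sum_\pm\int\eta^2n\,dx,\qquad D=\sum_\pm\int(n+\ell*n)(n+p)\,dx.
\]
For either sign, $(w^*)^2\lesssim(n+p)+k*(n+p)$. Together with Cauchy--Schwarz, this gives
\begin{equation}\label{Dbounds}
\sum_\pm\int(n+\ell*n)(w^*)^2\,dx\lesssim D,\qquad F^2\lesssim RD.
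\end{equation}

The function $w$ solves
\[
w_t=\tfrac i2w_{xx}-i\lambda|u|^2w-i(\eta'u)_x+\tfrac i2\eta''u.
\]
Therefore
\begin{equation}\label{v-eq}
\partial_tv_\pm=\tfrac i2\partial_{xx}v_\pm+Z_\pm,\qquad Z_\pm=-i\lambda(1\pm\partial_x)^{-1}(|u|^2w)+O(R^{-1}w^*).
\end{equation}
In particular, $|Z_\pm|\lesssim\delta w^*$. From \eqref{v-eq} we obtain
\begin{equation}\label{laws}
n_t+j_x=2\Re(\bar vZ),\qquad j_t+\bigl(p-\tfrac14n_{xx}\bigr)_x=2\Im(\bar Zv_x)+\partial_x\Im(\bar vZ).
\end{equation}

The identities below are justified by mollifying $w$, $v_\pm$, and $Z_\pm$ in $x$, which preserves the linear relations between them. In integrated form, the identities involve only $v$, $v_x$, and $Z$. These are bounded and decay exponentially, so we can remove the mollifier by dominated convergence.

\subsection{The corrected functional}

\begin{lemma}\label{lem:G}
If $\delta$ is sufficiently small, there is an absolutely continuous function $G(t)$ such that
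\[
\tfrac12F\leq G\leq2F,\qquad G'\geq cD-CR^{-\frac12}D^{\frac12},
\]
where $c,C>0$ depend only on $\lambda$.
\end{lemma}

\begin{proof}
Let $Y_\pm=(|w|^2w,v_\pm)$ and $Y=Y_++Y_-$.

\emph{The quadratic term.} We have $|\eta^2(x)-\eta^2(y)|\lesssim R^{-1}e^{|x-y|/4}\eta^2(x)$. Hence \eqref{v-eq} gives
\[
\eta^2Z_\pm=-i\lambda(1\pm\partial_x)^{-1}(|w|^2w)+O(R^{-1}\eta^2w^*).
\]
Note also that $\sum_\pm(1\mp\partial_x)^{-1}v_\pm=2(1-\partial_{xx})^{-1}w=v_++v_-$. By \eqref{laws} and \eqref{Dbounds},
\begin{equation}\label{dF}
F'=2\Im(\lambda Y)+O\Bigl(R^{-1}\sum_\pm\int\eta^2|v_\pm|w^*\,dx\Bigr)=2\Im(\lambda Y)+O(R^{-\frac12}D^{\frac12}).
\end{equation}
Since $w=v_\pm\pm\partial_xv_\pm$, we have $|w|^2=n+p\pm n_x$ and $\Re(w\bar v_\pm)=n\pm\frac12n_x$. Thus
\begin{equation}\label{ReY}
\Re Y_\pm=\int\bigl[n(n+p)+\tfrac12n_x^2\pm\tfrac12pn_x\bigr]\,dx.
\end{equation}

\emph{First correction.} This removes the last term in \eqref{ReY}. Let $P_\pm=\int nj\,dx$. By \eqref{laws} and \eqref{Dbounds},
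\begin{equation}\label{dP}
P_\pm'=\int pn_x\,dx+O\Bigl(\int n|v_x||Z|\,dx\Bigr)=\int pn_x\,dx+O(\delta D).
\end{equation}

\emph{Second correction.} This removes $\Im Y$. It is the analogue of the quartic term in the low-regularity conservation laws for the integrable equation \cite{KVZ,KT}. The functions $z_\pm=v_\pm^2$ satisfy $(1\pm\frac12\partial_x)z_\pm=wv_\pm$ and
\[
\partial_tz_\pm=i\bigl(\tfrac12\partial_{xx}\pm\partial_x+1\bigr)z_\pm-iw^2+2v_\pm Z_\pm.
\]
Let $Q=((1+\frac12\partial_x)z_+,z_-)$, so that $Q'=(\partial_tz_+,wv_-)+(wv_+,\partial_tz_-)$. The operators $\frac12\partial_{xx}\pm\partial_x+1$ are adjoint to each other, so their contributions cancel. Hence $Q'=-iY_-+i\overline{Y_+}+O(\delta D)$, and
\begin{equation}\label{dQ}
\Re Q'=\Im Y+O(\delta D).
\end{equation}

\emph{Third correction.} This supplies the nonlocal part of $D$. It is a truncated interaction Morawetz functional \cite{CGT,PV}. Let $\zeta(x)=\frac12\sgn(x)e^{-|x|/2}$, so that $\zeta'=\delta_0-\ell$ and $|\zeta|\leq2\ell$. Set $I_\pm=\int(\zeta*n)j\,dx$. By \eqref{laws},
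\[
I_\pm'=\int\bigl[(\zeta'*n)p-(\zeta'*j)j+\tfrac14(\zeta'*n_x)n_x\bigr]\,dx+\mathcal E,
\]
where
\[
|\mathcal E|\lesssim\int\bigl[(\ell*|vv_x|)\,|v||Z|+(n+\ell*n)\,w^*|Z|\bigr]\,dx.
\]
By Cauchy--Schwarz, the first term in this integral contributes at most
\[
\Bigl(\int(\ell*n)\,p\,dx\Bigr)^{\frac12}\Bigl(\int(\ell*n)|Z|^2\,dx\Bigr)^{\frac12}.
\]
Thus $|\mathcal E|\lesssim\delta D$ by \eqref{Dbounds}. Using $j^2+\frac14n_x^2=np$, we conclude that
\begin{equation}\label{dI}
-I_\pm'=\int(\ell*n)\,p\,dx+O\Bigl(\int np\,dx\Bigr)+O(\delta D).
\end{equation}

\emph{Conclusion.} For a small constant $c_0=c_0(\lambda)>0$, define
\[
G=F-\Im\lambda\,(P_+-P_-)-2\Re\lambda\,\Re Q-c_0(I_++I_-).
\]
Combining \eqref{dF}--\eqref{dI}, we obtain
\[
G'\geq\sum_\pm\int\bigl[\Im\lambda\;n(n+p)+c_0(\ell*n)\,p\bigr]\,dx-C\delta D-CR^{-\frac12}D^{\frac12}.
\]
Since $\int(\ell*n)n\,dx\leq\int n^2\,dx$, the sum is $\gtrsim D$. It absorbs the term $C\delta D$ if $\delta$ is small.

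Finally, \eqref{small} and the bound $\ell*\eta^2\lesssim\eta^2$ give $|P_\pm|+|Q|+|I_\pm|\lesssim\delta^2F$. Thus $\frac12F\leq G\leq2F$ for small $\delta$.
\end{proof}

\subsection{Completion of the proof}
The last step follows the usual treatment of the critical case in the test function method; see, for example, \cite{Zhang}. We now display the dependence on $R$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:G}, Young's inequality, and \eqref{Dbounds},
\begin{equation}\label{Gric}
G_R'\geq\tfrac c2D_R-C'R^{-1}\geq R^{-1}\bigl(c'G_R^2-C'\bigr).
\end{equation}
If $c'G_R^2>C'$ at some time, then $G_R$ becomes infinite in finite time, which \eqref{small} excludes. Thus $G_R(t)\lesssim1$ for all $t$ and $R$. Integrating \eqref{Gric} then gives
\[
\int_0^RD_R(t)\,dt\lesssim1.
\]

Let $v_\pm^\infty=(1\pm\partial_x)^{-1}u$, and let $n^\infty$, $p^\infty$, and $D_\infty$ be the corresponding quantities. As $R\to\infty$, the functions $v_\pm$ and $\partial_xv_\pm$ converge pointwise to $v_\pm^\infty$ and $\partial_xv_\pm^\infty$. By Fatou's lemma,
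\begin{equation}\label{finite}
\int_0^\infty D_\infty(t)\,dt<\infty.
\end{equation}
Moreover,
\[
v_\pm=\eta v_\pm^\infty\mp(1\pm\partial_x)^{-1}(\eta'v_\pm^\infty).
\]
Hence $n\lesssim n^\infty+k*n^\infty$, and $n+p\lesssim n+|u|^2\lesssim(n^\infty+p^\infty)+k*n^\infty$. It follows that $D_R\lesssim D_\infty$.

We integrate Lemma~\ref{lem:G} once more to get
\[
G_R(R)\geq\tfrac12F_R(0)-CR^{-\frac12}\int_0^RD_\infty(t)^{\frac12}\,dt.
\]
By \eqref{finite}, the last term tends to zero as $R\to\infty$. (Split the integral at a large fixed time and use Cauchy--Schwarz.) On the other hand, $\liminf_{R\to\infty}F_R(0)>0$ because $u(0)\neq0$. Thus $F_R(R)\geq c_1>0$ for all large $R$, and \eqref{Dbounds} gives
\[
D_\infty(R)\gtrsim D_R(R)\gtrsim c_1^2R^{-1}.
\]
This contradicts \eqref{finite}, so $u\equiv0$.

For the last assertion, suppose that an $H^1$ solution is bounded on $[0,\Tm)\times\R$. Its $H^1$ norm then grows at most exponentially, so $\Tm=\infty$. By the first part, the solution vanishes.
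\end{proof}

\end{document}
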